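# The second fundamental tensor of a closed set and the complete disintegration of its support measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santilli attached a scalar second fundamental form $Q_A(a,u)$ to almost every unit normal $(a,u)$ of a closed set $A\subset\mathbb R^n$. He represented the $i$-th support measure of $A$ over sets of $\sigma$-finite $\mathcal H^i$ measure. We represent all support measures over all Borel sets and show that their densities on the normal cones are polynomials. We also prove that the forms $Q_A(a,u)$ are the components of a single vector-valued tensor at $a$. Both results include the singular, Cantor-type part of the curvature. They follow from a theorem on convex functions: on almost every face, the conditional density of Lebesgue measure is a polynomial and the inverse Hessian is affine.

## 1. Introduction

Let $A\subset\mathbb R^n$ be closed and nonempty. Let $\delta$ be the distance from $A$, and let $\xi(x)$ be the set of points of $A$ nearest to $x$. For $a\in A$ put
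$$F_a=\{x:|x-a|=\delta(x)\},\qquad C_a=[0,\infty)\,(F_a-a),\qquad V_a=\operatorname{span}C_a,\qquad m(a)=n-\dim V_a .$$
The sets $F_a$ and $C_a$ are convex. The stratum $A^{(m)}=\{a:m(a)=m\}$ is a countably $m$-rectifiable Borel set [MS].

The unit normal bundle $N(A)$ has fibres $N(A,a)=C_a\cap\mathbb S^{n-1}$ and is countably $(n-1)$-rectifiable. We write $N(A)|S$ for its part over $S$, and $r(a,u)=\sup\{t:\delta(a+tu)=t\}$. Relative interior is denoted by $\operatorname{ri}$, and orthogonal projection onto $T$ by $\Pi_T$. We identify symmetric forms with symmetric endomorphisms.

For $\mathcal H^{n-1}$-a.e. $(a,u)\in N(A)$, Santilli [S] defined a subspace $T_A(a,u)$ and a symmetric form $Q_A(a,u)$ on it, whose eigenvalues are the finite principal curvatures. The support measures $\mu_0,\dots,\mu_{n-1}$ of Hug, Last and Weil [HLW] are given by
$$\omega_{n-i}\,\mu_i=e_{\dim T_A-i}(Q_A)\,\eta,\qquad \eta=\det(I+Q_A^2)^{-1/2}\,\mathcal H^{n-1}\llcorner N(A). \tag{1}$$
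Here $\omega_j=\mathcal H^{j-1}(\mathbb S^{j-1})$, and $e_j$ is the $j$-th elementary symmetric function of the eigenvalues, with $e_0=1$ and $e_j=0$ for $j<0$. The value $\mu_i(D)$ is defined whenever the corresponding integral exists.

### Previously known results

The three main theorems of [S], with their later improvements, are as follows.

**(a)** For a.e. $(a,u)$ and all $0<t<r(a,u)$, the form $I+tQ_A(a,u)$ is positive definite and
$$\operatorname{ap}D\xi(a+tu)=(I+tQ_A(a,u))^{-1}\,\Pi_{T_A(a,u)} . \tag{2}$$
This is [S, Theorem 1.1] in matrix form; see [S, 3.5, 4.5, 4.7, 4.8]. Kolasiński and Santilli [KS] obtained pointwise differentiability along almost every normal ray, also for uniformly convex $C^2$ norms.

**(b)** If $S$ is a Borel set of $\sigma$-finite $\mathcal H^i$ measure and $D\subset N(A)|S$ is Borel, then
$$\omega_{n-i}\,\mu_i(D)=\int_{A^{(i)}}\mathcal H^{n-i-1}\{u:(a,u)\in D\}\,d\mathcal H^i(a). \tag{3}$$
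This is [S, Theorem 1.2]; the case $i=0$ is immediate. For sets of positive reach see Hug [H] and Colesanti and Hug [CH]. Hug and Santilli [HS, §3] proved a version of this disintegration for uniformly convex $C^2$ norms.

**(c)** If $S\subset A$ is $(\mathcal H^m,m)$-rectifiable of class 2, then $Q_A$ agrees almost everywhere with the approximate second fundamental form of $S$, after an $\mathcal H^m$-null set of base points is discarded [S, Theorem 1.3].

An $\mathcal H^m$-null subset of $A^{(m)}$ can carry a part of $N(A)$ of positive measure, even when $A$ is convex [S, 6.3]. The results above do not disintegrate this *Cantor part*. Nor do they relate the forms $Q_A(a,u)$ for different normals $u$ at one of its base points.

### New results

**Theorem A.** For every nonempty closed $A\subset\mathbb R^n$ there are a Borel set $A^*\subset\{a\in A:m(a)<n\}$ with $\mathcal H^{n-1}(N(A)|(A\setminus A^*))=0$, a $\sigma$-finite Borel measure $\lambda$ on $A^*$, and the following objects, Borel in $a\in A^*$:

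- a subspace $T_a\subset V_a^\perp$, of dimension $k(a)\le m(a)$;
- a symmetric bilinear map $\mathrm{II}_a:T_a\times T_a\to V_a$;
- a homogeneous polynomial $h_a$ on $V_a$ of degree $m(a)-k(a)$, positive on $\operatorname{ri}C_a$, with mean value 1 on $N(A,a)$.

With $Q_a(v)=-v\cdot\mathrm{II}_a$, they have these properties.

1. For every $a\in A^*$ and every $x\in\operatorname{ri}F_a$, the map $\xi$ is differentiable at $x$, and
$$D\xi(x)=(I+Q_a(x-a))^{-1}\,\Pi_{T_a}.$$
Moreover, $T_A(a,u)=T_a$ and $Q_A(a,u)=-u\cdot\mathrm{II}_a$ for $\mathcal H^{n-1}$-a.e. $(a,u)\in N(A)$.

2. We have $d\eta(a,u)=h_a(u)\,d\mathcal H^{n-m(a)-1}(u)\,d\lambda(a)$ on $N(A)$. Hence, for every $i$ and every Borel $D\subset N(A)$ for which $\mu_i(D)$ is defined,
$$\omega_{n-i}\,\mu_i(D)=\int_{A^*}\int_{\{u:(a,u)\in D\}}e_{k(a)-i}(-u\cdot\mathrm{II}_a)\,h_a(u)\,d\mathcal H^{n-m(a)-1}(u)\,d\lambda(a). \tag{4}$$

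3. For $k\le m<n$ let $A^{m,k}=\{a\in A^*:m(a)=m,\ k(a)=k\}$. Then $\lambda\llcorner A^{m,m}=\mathcal H^m\llcorner A^{(m)}$. If $k<m$, then $\mathcal H^m(A^{m,k})=0$, and $\lambda\llcorner A^{m,k}$ vanishes on sets of $\sigma$-finite $\mathcal H^k$ measure.

4. For every $a\in A^*$ and $\tau\in T_a$ there are points $b(t)\in A$ such that, as $t\to0$,
$$b(t)=a+t\tau+o(t),\qquad \Pi_{V_a}(b(t)-a)=\tfrac12t^2\,\mathrm{II}_a(\tau,\tau)+o(t^2).$$

Differentiability of the set-valued map $\xi$ means that $b=a+D\xi(x)z+o(|z|)$ uniformly for $b\in\xi(x+z)$.

Part 1 replaces single rays in (a) by the whole relative interior of a fibre. It also extends the tensorial behaviour in (c) to almost all of $N(A)$, and part 4 gives the geometric meaning of the tensor. Part 2 removes the restriction on $S$ in (b). Part 3 is a translation of (b), and shows that (3) is the contribution of the single piece $A^{i,i}$ to (4).

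Theorem A rests on a result about convex functions $f:\mathbb R^n\to\mathbb R$. The *face* of slope $p$ is $F_p=\{x:p\in\partial f(x)\}$. For a symmetric matrix $H$, let $H^+$ be the inverse of $H$ on its range, extended by zero on its kernel.

**Theorem B.** Let $f:\mathbb R^n\to\mathbb R$ be convex. There are a Borel set $\Sigma$ of slopes, a $\sigma$-finite Borel measure $\sigma$ on $\Sigma$, and polynomials $P_p$ on the affine hull of $F_p$, Borel in $p\in\Sigma$, with these properties.

1. $P_p>0$ on $\operatorname{ri}F_p$ and $\deg P_p\le n-\dim F_p$. For all Borel $\psi\ge0$,
$$\int_{\mathbb R^n}\psi\,dx=\int_\Sigma\int_{F_p}\psi\,P_p\,d\mathcal H^{\dim F_p}\,d\sigma(p).$$
2. For every $p\in\Sigma$, the function $f$ is twice differentiable at every point of $\operatorname{ri}F_p$. On $\operatorname{ri}F_p$, the range of $D^2f$ is constant and $x\mapsto(D^2f(x))^+$ is affine.

Caravenna and Daneri [CD] proved that the conditional measures are equivalent to Hausdorff measure on the faces. The polynomial form of the densities and the affinity of the inverse Hessian are, to my knowledge, new. If the directions of the faces varied in a Lipschitz way, one could obtain both by differentiating them. As [CD] emphasize, no such regularity is available a priori, and we use none.

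## 2. Standard tools

We use the following known facts.

**(T1) Second derivatives** (see [R]). A finite convex function is twice differentiable, in the sense of having a second-order Taylor expansion, almost everywhere. At every such point, $\partial f(x+z)=\nabla f(x)+D^2f(x)z+o(|z|)$.

**(T2) Mixed Monge–Ampère measures** (see [CLM, §4]). For convex $g:\mathbb R^m\to\mathbb R$, the formula $\mathrm{MA}(g)(B)=\mathcal L^m(\partial g(B))$ defines a Radon measure. For finite convex $g_0,\dots,g_d$ there are nonnegative Radon measures $\beta_\alpha$ such that
$$\mathrm{MA}\Big(\sum_j t_jg_j\Big)=\sum_{|\alpha|=m}t^\alpha\beta_\alpha\qquad\text{for all }t_j\ge0 .$$
In particular, $\mathrm{MA}(tg_0+g_1)\ge t^m\mathrm{MA}(g_0)$ for $t\ge0$.

**(T3) Log-concave densities.** There are $c,C>0$, depending only on $m$, such that every continuous log-concave probability density $\rho$ on $\mathbb R^m$ with mean $0$ and covariance $I$ satisfies
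$$c\,\mathbf 1_{\{|z|\le c\}}\le\rho(z)\le Ce^{-c|z|}.$$
The lower bound and the bound $\rho\le C$ are in [LV, Theorem 5.14]. For the decay, note that the convex set $\{\rho\ge c/2\}$ contains a fixed ball and has volume at most $2/c$. It therefore lies in a fixed ball, and log-concavity along rays finishes the argument.

**(T4) The Steiner formula** ([HLW, Theorem 2.1], [KW, Theorem 1]). For Borel $\psi\ge0$,
$$\int_{\mathbb R^n\setminus A}\psi\,dx=\int_{N(A)}\int_0^{r(a,u)}\psi(a+tu)\,t^{\,n-1-\dim T_A(a,u)}\det(I+tQ_A(a,u))\,dt\,d\eta(a,u).$$

## 3. Polynomial densities

Let $f:\mathbb R^n\to\mathbb R$ be convex, and let $\Omega$ be its set of differentiability points. If $F_p\neq\emptyset$, put $f_p(x)=f(x)-p\cdot x+f^*(p)$, where $f^*$ is the convex conjugate. This is a nonnegative convex function with zero set $F_p$. If $x\in F_p$, $0<\theta\le1$ and $x'\in\theta x+(1-\theta)F_p$, convexity gives
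$$f_p(x'+z)\le\theta f_p(x+z/\theta)\qquad(z\in\mathbb R^n). \tag{5}$$
In particular, if $F_p$ meets $\Omega$, then $\operatorname{ri}F_p\subset\Omega$.

The map $p\mapsto F_p$ has closed graph. The points of $F_p$ nearest to the points of $\mathbb Q^n$ form a dense sequence of Borel selections. Hence the affine hull of $F_p$ is Borel in $p$, and there is a Borel selection from $\operatorname{ri}F_p$. Thus $\Sigma=\nabla f(\Omega)$ is Borel. We will remove Borel null sets from $\Sigma$ without changing notation.

### Proof of Theorem B(1)

On the slopes with $\dim F_p=0$, take $\sigma=(\nabla f)_\#\mathcal L^n$ and $P_p=1$. On the countably many slopes with $\dim F_p=n$, take counting measure and $P_p=1$.

As in [CD], split the other slopes into countably many Borel sets $K$ of the following kind. After a permutation of coordinates, write $x=(s,y)\in\mathbb R^d\times\mathbb R^m$. For each $p\in K$,
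$$F_p=\{(s,\Phi_p(s)):s\in D_p\}.$$
The maps $\Phi_p$ are affine with uniformly bounded coefficients. The closed convex sets $D_p\subset\mathbb R^d$ all contain a fixed ball, with centre $s_*$. It suffices to treat one such $K$.

**Step 1: measures on slices.** Let $\pi:\mathbb R^n\to\mathbb R^m$ be the second projection, and let $K_s=\{p\in K:s\in D_p\}$. Define finite convex functions
$$\gamma_s(q)=\max_{|y|\le R(s)}\big(q\cdot y-f(s,y)\big),\qquad R(s)=1+\sup_{p\in K}|\Phi_p(s)| .$$
If $p\in K_s$, the unique maximizer of $\pi p\cdot y-f(s,y)$ over $y\in\mathbb R^m$ is $\Phi_p(s)$. Therefore
$$\partial\gamma_s(\pi p)=\{\Phi_p(s)\}\qquad(p\in K_s). \tag{6}$$
So $\pi p$ determines $\Phi_p(s_*)$, and hence determines $p=\nabla f(s_*,\Phi_p(s_*))$. Thus $\pi$ is injective on $K$, and it maps Borel subsets of $K$ to Borel sets. It follows that
$$\nu_s(B):=\mathcal L^m\{\Phi_p(s):p\in B\cap K_s\}=\mathrm{MA}(\gamma_s)(\pi(B\cap K_s))$$
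is a finite Borel measure on $K$. Put $\nu=\nu_{s_*}$.

Suppose $s=\sum t_js_j$ is a convex combination and $B\subset\bigcap_jK_{s_j}$. Since $\Phi_p$ is affine, (6) gives
$$\nu_s(B)=\mathrm{MA}\Big(\sum_jt_j\gamma_{s_j}\Big)(\pi B). \tag{7}$$

Given any $s$, write $s_*=ts+(1-t)s'$ with $0<t<1$ and $s'$ in the fixed ball. By (7) and (T2), $\nu\ge t^m\nu_s$. Hence $\nu_s\ll\nu$ for all $s$. Since $\mathcal L^d(\partial D_p)=0$, Fubini's theorem for $\mathcal L^d\otimes\nu$ now gives
$$\nu_s\{p:s\in\partial D_p\}=0\qquad\text{for a.e. }s. \tag{8}$$

**Step 2: polynomials.** Let $\Delta\subset\mathbb R^d$ be a nondegenerate simplex with rational vertices, and put $K_\Delta=\{p\in K:\Delta\subset D_p\}$. Let $t=t(s)$ be the barycentric coordinates of $s\in\Delta$. By (7) and (T2), on $K_\Delta$ we have $\nu_s=\sum_{|\alpha|=m}t^\alpha\nu^\alpha$ with nonnegative measures $\nu^\alpha$. Taking $s$ to be the barycentre shows that $\nu^\alpha\ll\nu$. Thus, on $K_\Delta$ and for all $s\in\Delta$,
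$$d\nu_s(p)=P_p^\Delta(s)\,d\nu(p),\qquad P_p^\Delta(s)=\sum_{|\alpha|=m}c_\alpha(p)\,t(s)^\alpha,\qquad c_\alpha\ge0 .$$

Compare these identities at rational points and at $s_*$. Outside one $\nu$-null set of slopes, we obtain the following for rational simplices contained in $D_p$:

- $P_p^\Delta=P_p^{\Delta'}$ whenever the interiors of $\Delta$ and $\Delta'$ meet;
- $P_p^\Delta(s_*)=1$ whenever $s_*\in\Delta$.

The interiors of these simplices cover the connected set $\operatorname{int}D_p$. So all the $P_p^\Delta$ equal one nonzero polynomial $P_p$ of degree at most $m$. Its coefficients $c_\alpha$ on each simplex are nonnegative and not all zero, so $P_p>0$ on $\operatorname{int}D_p$. For every $s$ we have
$$d\nu_s(p)=P_p(s)\,d\nu(p)\qquad\text{on }\{p:s\in\operatorname{int}D_p\}. \tag{9}$$

**Step 3: integration.** For a.e. $s$, the $s$-slice of $(\nabla f)^{-1}(K)$ equals $\{\Phi_p(s):p\in K_s\}$ up to a null set, because $\mathcal L^n(\mathbb R^n\setminus\Omega)=0$. Lebesgue measure on the latter set is the image of $\nu_s$ under $p\mapsto\Phi_p(s)$. By (8) and (9),
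$$\int_{(\nabla f)^{-1}(K)}\psi\,dx=\int_{\mathbb R^d}\int_{K_s}\psi(s,\Phi_p(s))\,d\nu_s\,ds=\int_K\int_{D_p}\psi(s,\Phi_p(s))\,P_p(s)\,ds\,d\nu .$$
Take $\sigma=\nu$ on $K$, and divide $P_p$ by the constant Jacobian of $s\mapsto(s,\Phi_p(s))$. ∎

By (T1) and Theorem B(1), for $\sigma$-a.e. $p$ the function $f$ is twice differentiable on a dense subset of $F_p$. We discard the other slopes.

**Lemma 1.** For each remaining $p$, the function $f$ is twice differentiable at every point of $\operatorname{ri}F_p$. There $H=D^2f$ is continuous and has constant range $T_p$, which is orthogonal to $F_p$.

*Proof.* For $x,x'\in\operatorname{ri}F_p$, choose $\theta\in(0,1]$ such that (5) applies both as written and with $x,x'$ exchanged. We can take $\theta\to1$ as $x\to x'$. Then
$$\theta^{-1}f_p(x+\theta z)\le f_p(x'+z)\le\theta f_p(x+z/\theta).$$
If $H(x)$ exists, this gives
$$\tfrac\theta2\,z\cdot H(x)z-o(|z|^2)\le f_p(x'+z)\le\tfrac1{2\theta}\,z\cdot H(x)z+o(|z|^2). \tag{10}$$

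Let $x_j\to x'$ be points of $\operatorname{ri}F_p$ at which $H$ exists. The lower bound in (10) for $x_j$ and the upper bound for $x_1$ show that $H(x_j)$ is bounded. By (10), any subsequential limit gives a second-order expansion at $x'$.

Now (10) yields $\theta H(x)\le H(x')\le\theta^{-1}H(x)$ for all pairs. This proves continuity and constancy of the kernel. The kernel contains the directions of $F_p$, since $f_p$ vanishes on $F_p$. ∎

## 4. An almost everywhere sum rule

This section contains the main step. Let $g_0,g_1:\mathbb R^m\to\mathbb R$ be such that $g_j(q)-|q|^2/2$ is convex. For $0\le t\le1$ put
$$g_t=(1-t)g_0+tg_1,\qquad \varphi_t=g_t^*,\qquad \beta_t=\mathrm{MA}(g_t),\qquad\beta=\beta_{1/2}.$$
Each $\varphi_t$ is superlinear and $C^{1,1}$, with $0\le D^2\varphi_t\le I$, and $\beta_t=(\nabla\varphi_t)_\#\mathcal L^m$. By (T2),
$$\beta\le2^m\beta_t\qquad\text{for }t\in J:=\{\tfrac14,\tfrac12,\tfrac34\}. \tag{11}$$

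Let $Z$ be a Borel set on which both $g_0$ and $g_1$ are differentiable. For $q\in Z$ put
$$y_t(q)=\nabla g_t(q),\qquad H_t(q)=D^2\varphi_t(y_t(q)).$$
By (11), $H_t$ is defined $\beta$-a.e. on $Z$ for $t\in J$.

**Proposition 2.** Suppose that the three matrices $H_t(q)$, $t\in J$, have the same range for $\beta$-a.e. $q\in Z$. Then
$$\Gamma:=H_{1/4}^+-2H_{1/2}^++H_{3/4}^+=0\qquad\beta\text{-a.e. on }Z.$$

Where $H_t$ is invertible, this just says that $D^2g_t$ is affine in $t$. The difficulty lies in the singular part of $\beta$, where $g_t$ has no finite Hessian.

We regularize by the logarithmic Laplace transform. Its self-concordance, estimate (c) below, is familiar from work on the entropic barrier [BE]. For $0<\varepsilon\le1$ put
$$G_j(q)=\varepsilon\log\int_{\mathbb R^m}e^{(q\cdot y-\varphi_j(y))/\varepsilon}\,dy\quad(j=0,1),\qquad G_t=(1-t)G_0+tG_1 .$$
These functions are smooth, with positive definite Hessians. Suppressing $\varepsilon$ and $q$, write
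$$b_t=\nabla G_t,\quad M_t=D^2G_t,\quad M=M_{1/2},\quad \|z\|^2=z\cdot Mz,\quad\|z\|_*^2=z\cdot M^{-1}z .$$
Note that $0\le M_t\le2M$.

We also use the approximate subdifferentials
$$\partial_\kappa g(q)=\{y:g^*(y)+g(q)-q\cdot y\le\kappa\}.$$
For finite convex $g$, these compact convex sets are locally bounded in $q$ and decrease to $\partial g(q)$ as $\kappa\downarrow0$.

**Lemma 3.** With constants $c,C>0$ depending only on $m$, the following hold at every $q$.

- (a) $\|y-b_t\|_*\le C\sqrt\varepsilon$ for all $y\in\partial g_t(q)$.
- (b) $b_{1/2}+z\in\partial_{C\varepsilon}g_{1/2}(q)$ whenever $\|z\|_*\le c\sqrt\varepsilon$.
- (c) $|D^3G_{1/2}(u,v,w)|\le C\varepsilon^{-1/2}\|u\|\,\|v\|\,\|w\|$.
- (d) $M^{-1}\le CI$.

*Proof.* Fix $j\in\{0,1\}$. The convex function $E(y)=\varphi_j(y)+g_j(q)-q\cdot y$ has minimum $0$. The probability density proportional to $e^{-E/\varepsilon}$ has mean $b_j$, covariance $\varepsilon M_j$, and third central moment $\varepsilon^2D^3G_j$.

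In the variable $\zeta$ defined by $y=b_j+\sqrt\varepsilon M_j^{1/2}\zeta$, its density $\rho$ satisfies (T3), and $\rho(\zeta)=(\max\rho)\,e^{-E(y)/\varepsilon}$. Hence
$$E(y)\le\varepsilon\ \Rightarrow\ |\zeta|\le C,\qquad\qquad|\zeta|\le c\ \Rightarrow\ E(y)\le C\varepsilon, \tag{12}$$
and the third moments of $\rho$ are bounded.

The moment bound and $M_j\le2M$ give (c).

The first implication in (12) gives (a), because $M^{-1}\le2M_j^{-1}$ and $\partial g_t=(1-t)\partial g_0+t\,\partial g_1$.

If $y\in\partial g_j(q)$, then $E(y+z)\le|z|^2/2$. Applying the first implication to $y$ and $y+z$, with $|z|=\sqrt\varepsilon$, gives $M_j^{-1}\le CI$. This proves (d).

For (b), put $z_j=M_jM^{-1}z$. Then $z=(z_0+z_1)/2$ and $z_j\cdot M_j^{-1}z_j\le2\|z\|_*^2$. After decreasing $c$, the second implication in (12) gives $b_j+z_j\in\partial_{C\varepsilon}g_j(q)$. This means that
$$g_j(q')\ge g_j(q)+(b_j+z_j)\cdot(q'-q)-C\varepsilon\qquad\text{for all }q'.$$
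Averaging over $j$ proves (b). ∎

### Proof of Proposition 2

By countable exhaustion, we may assume that $Z$ is bounded and that, for $t\in J$, the matrices $H_t^+$ exist everywhere on $Z$ and are bounded. We may also assume that they have a common range $T(q)$ at each $q\in Z$.

By Lemma 3(d), along a sequence $\varepsilon\to0$ we have $M^{-1}\to\Lambda$ weakly* in $L^\infty(Z,\beta)$, where $\Lambda$ is symmetric and nonnegative. We will prove that, for some $c'>0$,
$$\Gamma\Lambda=0\qquad\text{and}\qquad\Lambda\ge c'H_{1/2}\qquad\beta\text{-a.e. on }Z. \tag{13}$$
The inequality implies that the range of $\Lambda$ contains $T$. Then $\Gamma$ vanishes on $T$. It vanishes on $T^\perp$ by definition, so (13) proves the proposition.

**Step 1: $\Gamma\Lambda=0$.** Fix a unit vector $e$, and put $W(q)=M(q)^{-1}e$. By Lemma 3(d), $|W|+\|W\|\le C$. Define smooth functions
$$\Theta_t(q,y)=W(q)\cdot(y-b_t(q)),\qquad X_t(q,y)=-\nabla_q\Theta_t(q,y).$$
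Explicitly,
$$X_t(q,y)\cdot w=W\cdot M_tw+D^3G_{1/2}\big(w,\,W,\,M^{-1}(y-b_t)\big). \tag{14}$$
If $y\in\partial g_t(q)$, Lemma 3(a),(c) give
$$|\Theta_t(q,y)|\le C\sqrt\varepsilon,\qquad|X_t(q,y)\cdot w|\le C\|w\|\quad\text{for all }w. \tag{15}$$

For $t\in J$, consider the locally Lipschitz function $\Psi(y)=\Theta_t(\nabla\varphi_t(y),y)$. By (15), $\Psi\to0$ uniformly as $\varepsilon\to0$. Write $H=D^2\varphi_t(y)$, and evaluate $W$, $M$ and $X_t$ at $q=\nabla\varphi_t(y)$. Then almost everywhere
$$\nabla\Psi=W-HX_t .$$
We have $0\le H\le I$, and $X_t\otimes X_t\le CM$ by (15). Therefore
$$|HX_t|^2\le X_t\cdot HX_t\le C\operatorname{tr}(MH)=C\operatorname{div}(b_{1/2}\circ\nabla\varphi_t).$$

By Lemma 3(b), the vector fields $b_{1/2}\circ\nabla\varphi_t$ are locally bounded, uniformly in $\varepsilon$. Integrating by parts against a nonnegative cutoff function shows that $\nabla\Psi$ is bounded in $L^2_{\rm loc}$. Since $\Psi\to0$ uniformly, it follows that
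$$\nabla\Psi\rightharpoonup0\quad\text{weakly in }L^2_{\rm loc}(\mathbb R^m).$$

Let $\chi:Z\to\mathbb R^m$ be bounded and Borel. Put $\chi_t=\frac{d\beta}{d\beta_t}H_t^+\chi$ on $Z$, and $\chi_t=0$ elsewhere. The function $\chi_t\circ\nabla\varphi_t$ is bounded by (11), has bounded support, and does not depend on $\varepsilon$. If $\nabla\varphi_t(y)=q\in Z$, then $y=y_t(q)$. Hence
$$\int_Z\chi\cdot\Big(H_t^+W-\Pi_{T(q)}X_t(q,y_t(q))\Big)\,d\beta(q)=\int_{\mathbb R^m}(\chi_t\circ\nabla\varphi_t)\cdot\nabla\Psi\,dy\longrightarrow0 . \tag{16}$$

By (14), the vector $X_t(q,y_t(q))$ is **affine in $t$**, because $M_t$, $b_t$ and $y_t$ are. Add (16) for $t=\frac14,\frac12,\frac34$ with weights $1,-2,1$. The terms containing $X_t$ cancel, leaving
$$\int_Z\chi\cdot\Gamma M^{-1}e\,d\beta\to0.$$
Since $\chi$ and $e$ are arbitrary, $\Gamma\Lambda=0$.

**Step 2: $\Lambda\ge c'H_{1/2}$.** In this step we drop the index $1/2$ from $g,G,\varphi,y,b,H$. Fix $e\ne0$ and $\kappa,h_0>0$. Write
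$$\Delta_h(z)=\varphi(z+he)+\varphi(z-he)-2\varphi(z).$$
This is nondecreasing in $h\ge0$. The set
$$Y=\{z:|z|\le1/h_0,\ \ \Delta_h(z)\ge\kappa h^2\text{ for all }0\le h\le h_0\}$$
is compact. Put $Z_Y=\{q\in Z:y(q)\in Y\}$ and $y'(q)=\frac12(y(q)+b(q))$. We claim that
$$\beta\{q\in Z_Y:y'(q)\notin Y\}\to0\qquad\text{as }\varepsilon\to0. \tag{17}$$

Indeed, $y'$ is the gradient of $\frac12(g+G)$ on $Z$. So (T2) gives $\beta(B)\le2^m\mathcal L^m(y'(B))$ for Borel $B\subset Z$. If $Y_\varrho$ is the closed $\varrho$-neighbourhood of $Y$, the measure in (17) is therefore at most
$$2^m\mathcal L^m(Y_\varrho\setminus Y)+\beta\{q\in Z:|b(q)-y(q)|>\varrho\}.$$
By Lemma 3(b), $b(q)\to y(q)$ for each $q\in Z$. Let $\varepsilon\to0$ and then $\varrho\to0$. This proves (17).

Now take $q\in Z_Y$ with $y'(q)\in Y$, and put $h=c\sqrt\varepsilon/(2\|e\|_*)$. By Lemma 3(b), the convex set $\partial_{C\varepsilon}g(q)$ contains $b\pm2he$. It also contains $y$, and hence contains $y'\pm he$. Since $\varphi(y')+g(q)-q\cdot y'\ge0$, we obtain
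$$\kappa\min(h,h_0)^2\le\Delta_h(y')\le2C\varepsilon .$$
Once $2C\varepsilon<\kappa h_0^2$, this forces $\kappa h^2\le2C\varepsilon$. Equivalently,
$$e\cdot M^{-1}e\ge c'\kappa,\qquad c'=c^2/(8C).$$

Together with (17), this gives $e\cdot\Lambda e\ge c'\kappa$ a.e. on $Z_Y$. As $h_0$ runs through $1,\frac12,\frac13,\dots$, the sets $Z_Y$ cover $\{q\in Z:e\cdot H(q)e>\kappa\}$. Using all rational $e$ and $\kappa$ gives $\Lambda\ge c'H$ almost everywhere. This completes the proof of (13). ∎

## 5. Proof of Theorem B(2)

After Lemma 1, only the affinity of $H^+$ remains. It is trivial on faces of dimension $0$ or $n$. We therefore work on one set $K$ from Section 3, with the notation used there.

Fix $s_0,s_1\in\mathbb Q^d$, and let $K'=\{p\in K:s_0,s_1\in\operatorname{int}D_p\}$. Put
$$s_t=(1-t)s_0+ts_1,\qquad x_t=(s_t,\Phi_p(s_t)).$$
We apply Section 4 to
$$g_j(q)=\gamma_{s_j}(q)+|q|^2/2,\qquad Z=\pi K'.$$
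By (6), both functions are differentiable on $Z$, and $y_t(\pi p)=\Phi_p(s_t)+\pi p$.

To compute $H_t$, compare $\varphi_t$ with the Moreau envelope
$$\hat\varphi_t(y)=\min_z\big(f(s_t,z)+|y-z|^2/2\big).$$
Convexity of $f$ gives
$$\hat\varphi_t^*(q)=\sup_z\big(q\cdot z-f(s_t,z)\big)+|q|^2/2\ \ge\ g_t(q).$$
Equality holds on $Z$, since $f$ is affine on each face. Hence $\hat\varphi_t\le\varphi_t$, with equality on $y_t(Z)$. Both functions are $C^{1,1}$. Their gradients agree on the contact set, so their Hessians agree almost everywhere on it.

The Hessian of $f(s_t,\cdot)$ at $\Phi_p(s_t)$ is $\hat H=\pi H(x_t)\pi^{\mathsf T}$. We have
$$\nabla\hat\varphi_t=I-(I+\partial f(s_t,\cdot))^{-1},$$
and the inverse here is Lipschitz. So (T1) gives $D^2\hat\varphi_t(y_t(\pi p))=I-(I+\hat H)^{-1}$. Using (11), we conclude that
$$H_t(\pi p)=\hat H(I+\hat H)^{-1}\qquad\text{for }\beta\text{-a.e. }\pi p\in Z\text{ and all }t\in J .$$

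The directions of $F_p$ lie in $\ker H(x_t)$ and are complementary to $\{0\}\times\mathbb R^m$. Thus every $\tau\in T_p$ can be written as $\tau=H(x_t)\pi^{\mathsf T}z$. It follows that $\hat H$ and $H_t(\pi p)$ have range $\pi T_p$, which does not depend on $t$. It also follows that
$$\pi\tau\cdot\hat H^+\pi\tau=z\cdot\hat Hz=\tau\cdot H(x_t)^+\tau.$$
Therefore
$$\pi\tau\cdot H_t(\pi p)^+\pi\tau=|\pi\tau|^2+\tau\cdot H(x_t)^+\tau\qquad(\tau\in T_p).$$
Proposition 2 now gives
$$H(x_{1/4})^++H(x_{3/4})^+=2H(x_{1/2})^+ \tag{18}$$
for $\beta$-a.e. $\pi p\in Z$.

By (T2) and (7), $\beta(\pi B)\ge\nu_{s_{1/2}}(B)$ for Borel $B\subset K'$. By (9), $\nu_{s_{1/2}}$ is equivalent to $\nu$ on $K'$. So (18) holds for $\nu$-a.e. $p\in K'$.

Discard the exceptional slopes for all rational pairs $s_0,s_1$. By Lemma 1, $H^+$ is continuous on $\operatorname{ri}F_p$, so (18) extends to all $s_0,s_1\in\operatorname{int}D_p$. Thus $H^+$ is continuous and locally midpoint affine on the convex set $\operatorname{ri}F_p$. It is therefore affine. ∎

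## 6. Proof of Theorem A

Following Asplund [A], consider the convex function
$$f(x)=\tfrac12|x|^2-\tfrac12\delta(x)^2=\max_{b\in A}\big(b\cdot x-\tfrac12|b|^2\big).$$
We have $\xi(x)\subset\partial f(x)$, so every gradient of $f$ lies in $A$. For $a\in A$ we have $f^*(a)=|a|^2/2$, and the face of slope $a$ is the set $F_a$ of the introduction.

Apply Theorem B, and let $A^*=\{a\in\Sigma:m(a)<n\}$. For $a\in A^*$, let $T_a\subset V_a^\perp$ be the range of $D^2f$ on $\operatorname{ri}F_a$. By Theorem B(2),
$$(D^2f(a+v))^+|_{T_a}=L_a+Q_a(v)\qquad(a+v\in\operatorname{ri}F_a), \tag{19}$$
where $L_a$ is symmetric and $Q_a$ is a linear map from $V_a$ to the symmetric forms on $T_a$. Define $\mathrm{II}_a$ by $v\cdot\mathrm{II}_a=-Q_a(v)$. These objects are Borel in $a$, since they are determined by the values of $D^2f$ at Borel selections from $\operatorname{ri}F_a$. By (T1), $\xi$ is differentiable on $\operatorname{ri}F_a$, with $D\xi=D^2f$.

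**Parts 1 and 2.** Define a $\sigma$-finite measure on $N(A)$, concentrated over $A^*$, by
$$d\eta'(a,u)=d\mathcal H^{n-m(a)-1}(u)\,d\sigma(a).$$
For $\eta'$-a.e. $(a,u)$ we have $u\in\operatorname{ri}C_a$. For such $u$, the point $a+tu$ lies in $\operatorname{ri}F_a$ for all $0<t<r(a,u)$.

The map $(a,u,t)\mapsto a+tu$ is a Borel injection of $\{(a,u,t):(a,u)\in N(A),\ 0<t<r(a,u)\}$ into $\mathbb R^n\setminus A$. We compute the pullback of Lebesgue measure in two ways. Use (T4) on the left, and Theorem B(1) with polar coordinates in $V_a$ on the right:
$$t^{\,n-1-\dim T_A}\det(I+tQ_A)\,dt\,d\eta=t^{\,n-1-m(a)}P_a(a+tu)\,dt\,d\eta'. \tag{20}$$
Zero-dimensional faces do not contribute, because they lie in $A$.

Both densities in (20) are positive almost everywhere. Hence $\eta$ and $\eta'$ have the same null sets, and $\eta=h\,\eta'$ with $0<h<\infty$. In particular, $\mathcal H^{n-1}(N(A)|(A\setminus A^*))=0$. This remains true if a $\sigma$-null set is removed from $A^*$.

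Comparing (2) with (19), for a.e. $(a,u)$ we get $T_A(a,u)=T_a$ and
$$I+tQ_A(a,u)=L_a+tQ_a(u)\qquad(0<t<r(a,u)).$$
So $L_a=I$ for $\sigma$-a.e. $a$, and $Q_A(a,u)=Q_a(u)$ almost everywhere. After a null set is removed from $A^*$, this proves part 1.

Now (20) says that for $\sigma$-a.e. $a$ and a.e. $u\in N(A,a)$,
$$P_a(a+tu)=h(a,u)\,t^{\,m(a)-k(a)}\det(I+tQ_a(u)).$$
This holds first for a.e. $t\in(0,r(a,u))$, and then for all $t$, since both sides are polynomials in $t$. Remove the exceptional $a$ from $A^*$.

Let $h_a$ be the homogeneous part of degree $m(a)-k(a)$ of the polynomial $v\mapsto P_a(a+v)$. Comparing coefficients gives $h(a,u)=h_a(u)$. Therefore
$$P_a(a+v)=h_a(v)\det(I+Q_a(v))$$
on a subset of $V_a$ of positive measure, and hence on all of $V_a$. When $a+v\in\operatorname{ri}F_a$, both $P_a(a+v)$ and the determinant are positive. By homogeneity, $h_a>0$ on $\operatorname{ri}C_a$.

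Divide $h_a$ by its mean value $c(a)$ on $N(A,a)$, and set $d\lambda=c\,d\sigma$. This gives the formula for $\eta$. Formula (4) then follows from (1) and part 1.

**Part 3.** Let $S\subset A^{(m)}$ be Borel. Compare (3) and (4) with $i=m$ and $D=N(A)|S$:
$$\int_{S\cap A^{m,m}}\mathcal H^{n-m-1}(N(A,a))\,d\lambda=\int_S\mathcal H^{n-m-1}(N(A,a))\,d\mathcal H^m .$$
The integrand is positive and finite. So $\lambda\llcorner A^{m,m}=\mathcal H^m\llcorner A^{(m)}$, and in particular $\mathcal H^m(A^{m,k})=0$ for $k<m$.

Next let $k<m$, and let $S\subset A^{m,k}$ be a Borel set of $\sigma$-finite $\mathcal H^k$ measure. Then $\mu_k(N(A)|S)=0$ by (3). Formula (4) gives $\lambda(S)=0$.

**Part 4.** Let $x=a+v\in\operatorname{ri}F_a$ and $H=D^2f(x)$. For $b\in A$ and $z\in\mathbb R^n$, the definition of $f$ gives
$$f_a(x+z)\ge(b-a)\cdot(v+z)-\tfrac12|b-a|^2,$$
with equality if $b\in\xi(x+z)$. Take $z=tH^+\tau$, and recall that $\tau\cdot H^+\tau=|\tau|^2-v\cdot\mathrm{II}_a(\tau,\tau)$. For any points $b(t)=a+t\tau+o(t)$ of $A$, we obtain
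$$v\cdot(b(t)-a)\le\tfrac12t^2\,v\cdot\mathrm{II}_a(\tau,\tau)+o(t^2). \tag{21}$$

Fix one $x_0=a+v_0\in\operatorname{ri}F_a$, and choose $b(t)\in\xi\big(x_0+t\,(D^2f(x_0))^+\tau\big)$. By part 1, $b(t)=a+t\tau+o(t)$. For this choice, (21) is an equality at $v_0$, and it holds at $v_0\pm w$ for all small $w\in V_a$. Subtracting gives
$$w\cdot(b(t)-a)=\tfrac12t^2\,w\cdot\mathrm{II}_a(\tau,\tau)+o(t^2)\qquad(w\in V_a).$$
This is the assertion. ∎

## 7. Two examples

**Linearity is not a pointwise consequence of differentiability.** Let $A\subset\mathbb R^2$ be the union of the line $x_2=0$ and the parabola $x_2=x_1^2/2$. Then $F_0=\{0\}\times(-\infty,1]$. The function $f$ is the maximum of the functions associated with the two curves. It is twice differentiable at every $(0,s)$ with $s<1$, and
$$(D^2f(0,s))^+=\operatorname{diag}\big(\min(1,1-s),\,0\big).$$
This is not affine in $s$. So exceptional base points must be allowed in Theorems A and B, even among fibres on whose relative interior $\xi$ is everywhere differentiable.

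**Both $\mathrm{II}_a$ and $h_a$ can be nontrivial on the Cantor part.** Let $E\subset\mathbb R^2$ be the epigraph of a primitive of the Cantor function, as in [S, 6.3]. Let $Z\subset\partial E$ be the part over the Cantor set. Then $\mathcal H^1(Z)=0$, while the normals over $Z$ fill an arc. In terms of the normal angle $\theta$ and the distance $t$, Lebesgue measure over $Z$ is $t\,dt\,d\theta$.

Take $A=E\times E\times\mathbb S^1\subset\mathbb R^6$ and $S=Z\times Z\times\mathbb S^1$. The normals at $a=(a_1,a_2,a_3)\in S$ have the form $v=(t_1u_1,t_2u_2,t_3a_3)$, where $u_j$ is the outer unit normal of $E$ at $a_j$. Lebesgue measure over $S$ has density $t_1t_2(1+t_3)$ in the variables $t_j,\theta_j$. Hence, for $\lambda$-a.e. $a\in S$,
$$m(a)=3,\qquad k(a)=1,\qquad\mathrm{II}_a(\tau,\tau)=-|\tau|^2(0,0,a_3),\qquad h_a(v)=\mathrm{const}\cdot t_1t_2 .$$
Here $S\subset A^{(3)}$ and $\mathcal H^3(S)=0$, yet $\mu_1(N(A)|S)>0$. Formula (4) describes this mass, which lies outside the scope of (3). Its distribution on the normal cones is not uniform.

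## References

[A] E. Asplund, Differentiability of the metric projection in finite-dimensional Euclidean space, *Proc. Amer. Math. Soc.* 38 (1973), 218–219.

[BE] S. Bubeck and R. Eldan, The entropic barrier: exponential families, log-concave geometry, and self-concordance, *Math. Oper. Res.* 44 (2019).

[CD] L. Caravenna and S. Daneri, The disintegration of the Lebesgue measure on the faces of a convex function, *J. Funct. Anal.* 258 (2010), 3604–3661.

[CH] A. Colesanti and D. Hug, Hessian measures of semi-convex functions and applications to support measures of convex bodies, *Manuscripta Math.* 101 (2000), 209–238.

[CLM] A. Colesanti, M. Ludwig and F. Mussnig, The Hadwiger theorem on convex functions, III: Steiner formulas and mixed Monge–Ampère measures, *Calc. Var. Partial Differential Equations* 61 (2022); arXiv:2111.05648.

[H] D. Hug, Generalized curvature measures and singularities of sets with positive reach, *Forum Math.* 10 (1998), 699–728.

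[HLW] D. Hug, G. Last and W. Weil, A local Steiner-type formula for general closed sets and applications, *Math. Z.* 246 (2004), 237–272.

[HS] D. Hug and M. Santilli, Curvature measures and soap bubbles beyond convexity, *Adv. Math.* 411 (2022), 108802; arXiv:2204.04909.

[KS] S. Kolasiński and M. Santilli, Regularity of the distance function from arbitrary closed sets, *Math. Ann.* 386 (2023); arXiv:2106.15955.

[KW] E. V. Khmaladze and W. Weil, Differentiation of sets: the general case, *J. Math. Anal. Appl.* 413 (2014), 291–310.

[LV] L. Lovász and S. Vempala, The geometry of logconcave functions and sampling algorithms, *Random Structures Algorithms* 30 (2007), 307–358.

[MS] U. Menne and M. Santilli, A geometric second-order-rectifiable stratification for closed subsets of Euclidean space, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 19 (2019); arXiv:1703.09561.

[R] R. T. Rockafellar, Second-order convex analysis, *J. Nonlinear Convex Anal.* 1 (2000), 1–16.

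[S] M. Santilli, Fine properties of the curvature of arbitrary closed sets, *Ann. Mat. Pura Appl.* 199 (2020); arXiv:1708.01549.
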